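\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\bA}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cU}{\mathcal U}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propu}{Proposition}
\numberwithin{equation}{section}

\title{Kac--Moody Toda lattices and quantum homogeneous spaces\\ over an arbitrary ring}
\author{Claude}
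\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word in the simple roots of a symmetrizable Kac--Moody algebra defines a lattice Toda system. This is a quantum torus on which the quantum Borel algebra acts by $q$-commutators with the screening charges. For the alternating words of $\slh$ and $q$ not a root of unity, Grunspan showed that this module algebra is birational to a quantum homogeneous space. We treat every type, every word and every $q$, using divided powers. Over any commutative ring, the integrable elements of the torus form an explicit quantum polynomial algebra, of which the torus is a localization. This algebra is a homogeneous space exactly when the word is reduced. Over any field, the lattice of an arbitrary word is birationally the twisted product of such a homogeneous space and a torus of invariants. We show that the Kac--Moody hypothesis is necessary. We also settle Grunspan's suggestion about the annihilator at roots of unity: it holds for two sites and fails for four or more, and we find the correct ideal.
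\end{abstract}

\noindent{\bf AMS classification:} 17B37, 81R50.

\smallskip
\noindent{\bf Key words:} lattice Toda theory, screening charges, quantum Schubert cell, divided powers, twisted tensor product.

\setcounter{section}{-1}
\section{Introduction}

Enriquez and Feigin \cite{EF} identified the phase space of the classical lattice sine-Gordon system, birationally, with a homogeneous space of a Borel subgroup of $\widehat{SL}_2$. Grunspan \cite{G} quantized this result. He extracted a sub-module-algebra of the lattice from a continued fraction and gave a presentation of it. When $q$ is not a root of unity, he proved that it is dual to a quotient of the quantum Borel algebra.

The lattice exists for every symmetrizable Kac--Moody algebra and every word. For \emph{reduced} words, much is known about it as an algebra. Berenstein \cite{B} proved that, for generic $q$, the screening charges generate its skew field. The quantum twist and Chamber Ansatz of Berenstein--Rupel, Kimura--Oya and Oya \cite{BR,KO,O} place a birational copy of a quantum Schubert cell inside it. On the module side, the closest work we know is that of Fei and Liu \cite{FL}. They let divided powers act on quantum upper cluster algebras. For generic $q$, they recognize such an algebra as a quantum Schubert cell, provided that the action is locally nilpotent and has only constant invariants. For non-reduced words, algebras with relations of the same shape as ours occur as quantizations of Bott--Samelson cells (see \cite{Bi} and its references). The invariants of degree zero of the lattice are Feigin's lattice $W$-algebras \cite{P}.

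We describe the lattice as a module algebra with no hypothesis on the type, the word or the value of $q$. Roots of unity, $q=1$ and positive characteristic are included. We do not claim as new the existence of a birational copy of the Schubert cell for reduced words. To our knowledge, the following are new: the characterization by integrability and the duality over every ring, the splitting of an arbitrary word over every field, the uniqueness statement, the converse, and the answer to the question of \cite{G} on roots of unity.

Our main tool is a quantum lattice form of the geometric Pitman transform \cite{BBO}. Realizing Lusztig's symmetries by birational maps of quantum tori is an idea found in the work of Goncharov and Shen \cite{GS}. The splitting uses Cauchon's deletion of derivations \cite{C}.

\section{The lattice system}

\subsection{Definition of $A_\bi$.}

Let $Q=\bigoplus_{i\in I}\ZZ\alpha_i$, with $I$ finite, carry a symmetric integral form with $(\alpha_i,\alpha_i)=2d_i$, $d_i\in\ZZ_{>0}$. Put $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Except in T5 below, we assume that $a_{ij}\in-\NN$ for $i\ne j$. Thus $(a_{ij})$ is a symmetrizable generalized Cartan matrix. Its Weyl group has generators $s_i$.

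Put $\bA=\ZZ[v^{\pm1}]$, $\KK=\mathbb Q(v)$, $v_i=v^{d_i}$ and $[r]_i=(v_i^r-v_i^{-r})/(v_i-v_i^{-1})$, with the usual factorials and binomials. The symbol $v^*$ stands for an unspecified integral power of $v$. The letter $R$ denotes a nonzero commutative $\bA$-algebra. The ring of scalars is written as a subscript when necessary.

For a word $\bi=(i_1,\dots,i_m)$ in $I$, let $A=A_\bi$ be the algebra with generators $t_1^{\pm1},\dots,t_m^{\pm1}$ and relations
\[
t_lt_k=v^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l\qquad(k<l).
\]
It is graded by $|t_k|=\alpha_{i_k}$. We call $i_k$ the \emph{colour} of the site $k$, and $\Sigma_i=\sum_{i_k=i}t_k$ the \emph{charges}. Let $A_k$ be the subalgebra generated by $t_1^{\pm1},\dots,t_k^{\pm1}$.

Over a field, $A$ has a skew field of fractions $F=F_\bi$. Its homogeneous elements are the quotients of homogeneous elements of $A$. We say that $F$ is the \emph{fraction field} of a subalgebra $B$ if every element of $F$ is $b^{-1}c$ with $b,c\in B$.

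For homogeneous elements put $[a,b]_v=ab-v^{(|a|,|b|)}ba$. Then
\begin{equation}\label{leib}
[a,bc]_v=[a,b]_vc+v^{(|a|,|b|)}b[a,c]_v,\qquad
[ab,c]_v=a[b,c]_v+v^{(|b|,|c|)}[a,c]_vb .
\end{equation}
In particular, $[t_l,P]_v=0$ for every homogeneous fraction $P$ in $t_1,\dots,t_{l-1}$. The twisted tensor product $B\ot C$ of two graded algebras is $B\otimes C$ with the rule $[c,b]_v=0$ for $b\in B$, $c\in C$.

\subsection{The algebras $U^+$ and $H$.}

We follow the conventions of \cite{L}. Over $\KK$, the algebra $U^+$ has generators $E_i$ subject to the quantum Serre relations. The Hopf algebra $H$ is obtained by adjoining the group of group-like elements $K_\mu$, $\mu\in Q$, with
\[
K_\mu E_iK_{-\mu}=v^{(\mu,\alpha_i)}E_i,\qquad \Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i .
\]
The $\bA$-algebra $U^+_\bA$ is generated by the $E_i^{(r)}=E_i^r/[r]_i!$, and $H_\bA=\bigoplus_\mu K_\mu U_\bA^+$. We obtain $U_R^+$ and $H_R$ by base change.

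Let $T_i=T''_{i,1}$ be Lusztig's symmetry. Fix $i$. For $j\neq i$ put $n=-a_{ij}$ and
\[
X_{j,0}=Y_{j,0}=E_j,\qquad [r+1]_iX_{j,r+1}=[E_i,X_{j,r}]_v,\qquad [r+1]_iY_{j,r+1}=[Y_{j,r},E_i]_v .
\]
We use three known facts. The first two are in \cite[\S\S37.2, 38.1]{L}.

\begin{itemize}
\item[(L1)] $T_i(Y_{j,r})=X_{j,n-r}$ for $0\le r\le n$. These $Y_{j,r}$, for $j\ne i$, generate the $\KK$-algebra $U^+\cap T_i^{-1}U^+$.
\item[(L2)] With the index $j$ omitted,
\begin{align*}
\Delta X_r&\in X_r\otimes1+K_{|X_r|}\otimes X_r+\textstyle\sum_{s<r}\KK\,E_i^{r-s}K_{|X_s|}\otimes X_s,\\
\Delta Y_r&\in Y_r\otimes1+K_{|Y_r|}\otimes Y_r+\textstyle\sum_{s<r}\KK\,Y_sK_{(r-s)\alpha_i}\otimes E_i^{r-s}.
\end{align*}
\end{itemize}
For any word put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. If $\bi$ is a reduced word of $w$, the $\beta_k$ list without repetition the positive roots that $w^{-1}$ makes negative. In that case put, for $\ba\in\NN^m$,
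\[
E_{\beta_k}^{(r)}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}^{(r)},\qquad
E^{(\ba)}=E_{\beta_m}^{(a_m)}\cdots E_{\beta_1}^{(a_1)},\qquad C_w=U_\KK^+\cap T_wU_\KK^+ .
\]
\begin{itemize}
\item[(L3)] The $E^{(r)}_{\beta_k}$ lie in $U^+_\bA$ \cite[\S41.1]{L}. One has $C_w\subset T_{i_1}U^+$ (\cite[\S1]{K}, stated there for $U^-$). One has $U^+_\bA=\sum_\ba(C_w\cap U^+_\bA)E^{(\ba)}$ \cite[Proposition 2.10 and the remark after it]{T}.
\end{itemize}

\subsection{Action of $H$ on $A$.}

Over $\KK$, Feigin's homomorphism $\varphi:U^+\to A$ sends $E_i$ to $\Sigma_i/(v_i-v_i^{-1})$; see \cite{B}. The corresponding adjoint action
\begin{equation}\label{act}
K_\mu.P=v^{(\mu,|P|)}P,\qquad E_i.P=\frac{[\Sigma_i,P]_v}{v_i-v_i^{-1}}
\end{equation}
makes $A$ and $F$ into $H$-module algebras, and
\begin{equation}\label{adj}
\varphi(x)P=\sum(x_{(1)}.P)\,\varphi(x_{(2)})\qquad(x\in U^+).
\end{equation}
The subalgebra $A_k$ is stable, and the action on it is that of the word $(i_1,\dots,i_k)$.

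An element $P$ of an $H_R$-module is called
\begin{itemize}
\item \emph{invariant} if $U^+_\nu.P=0$ for all degrees $\nu\neq0$;
\item \emph{$U^+$-nilpotent} if $U^+_\nu.P=0$ for all but finitely many $\nu$;
\item \emph{integrable} if, for each $i$, $E_i^{(r)}.P=0$ for all large $r$.
\end{itemize}

\subsection{Definition of the $u_k$ and of $\cU$.}\label{defu}

Put $i=i_1$ and $\bi'=(i_2,\dots,i_m)$. Objects attached to $\bi'$ carry a prime and are numbered from $2$ to $m$. Thus $A'$ is generated by $t_2^{\pm1},\dots,t_m^{\pm1}$. We write $x*P$ for the action on $A'$ defined by the word $\bi'$. Let $S_k$ be the sum of the $t_l$ with $l\le k$ and $i_l=i$. For $2\le k\le m$ put
\begin{equation}\label{rho}
\rho(t_k)=\begin{cases}
v_i\,(S_{k-1}^{-1}-S_k^{-1})&\text{if }i_k=i,\\[2pt]
v_i^{\binom n2}\,t_kS_k^{\,n}&\text{if }i_k=j\ne i,\quad n=-a_{ij}.
\end{cases}
\end{equation}
We shall see that this defines an embedding $\rho:F'_\KK\to F_\KK$. By induction on the length of the word, define
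\[
u_1=v_it_1^{-1},\qquad u_k=\rho(u'_k)\quad(2\le k\le m),\qquad u^\ba=u_m^{a_m}\cdots u_1^{a_1}\quad(\ba\in\NN^m).
\]
These nested fractions replace the continued fraction of \cite{G}. They turn out to lie in $A_\bA$, and we let $\cU_R=\cU_{\bi,R}$ be the $R$-span of the $u^\ba$ in $A_R$. The monomials in $u_1,\dots,u_k$ span $\cU_k$. We write $\varepsilon(P)$ for the constant term of a Laurent polynomial $P$.

\subsection{Homogeneous spaces and the ideal $J_w$.}

Let $J$ be a graded right ideal and coideal of $H_R$ containing all $K_\mu-1$. The graded dual $(H_R/J)^\circ$ is a module algebra for $(x.\phi)(y)=\phi(yx)$. We call it a \emph{quantum homogeneous space}. Its elements are $U^+$-nilpotent and its invariants are the constants.

Let $J_w\subset H_R$ be the right ideal generated by the $K_\mu-1$ and by the homogeneous elements of nonzero degree of $C_w\cap U_\bA^+$. It quantizes the right ideal generated by $\mathfrak b\cap w\mathfrak b$, the stabilizer of the base point of the Schubert cell of $w$.

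\subsection{Definition of $\bj$ and of $Z$.}\label{defz}

Put $w_0=1$. If $w_{k-1}s_{i_k}$ is longer than $w_{k-1}$, put $w_k=w_{k-1}s_{i_k}$. Otherwise put $w_k=w_{k-1}$ and call the site $k$ \emph{redundant}. Deleting the redundant sites leaves a reduced word $\bj$ of the Demazure product $w_m$. Let $Z$ be the quantum torus with one generator $z_k$ for each redundant site, where
\[
|z_k|=-w_k\alpha_{i_k},\qquad [z_l,z_k]_v=0\quad(k<l).
\]
Formulas \eqref{act}, with the charges of $A_\bj$, define an action on $Z\ot A_\bj$ for which the $z_k$ are invariant.

\section{The main theorem}

\begin{thm}\label{main}
Let $\bi$ be any word and $R$ any nonzero commutative $\ZZ[v^{\pm1}]$-algebra.
\begin{itemize}
\item[\bf T1.] $H_\bA$ preserves $A_\bA$, so that $A_R$ is an $H_R$-module algebra. The fractions $u_k$ belong to $A_\bA$. For $k\ge2$ they are given by the finite sums
\[
u_k=\sum_{r\ge0}v_i^{\binom{N-r}2}\,(E_i^{(r)}*u_k')\,t_1^{N-r},\qquad i=i_1,\quad N=-(\alpha_i,|u_k'|)/d_i .
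\]

\item[\bf T2.] $\cU_R$ is a sub-module-algebra of $A_R$ with basis $(u^\ba)$. It is presented by the generators $u_k$ and the relations
\begin{equation}\label{rel}
[u_k,u_l]_v=(v_{i_k}-v_{i_k}^{-1})\,p_{kl}(u_{k+1},\dots,u_{l-1})\qquad(k<l).
\end{equation}
Here $p_{kl}$ is the ordered polynomial over $\bA$ that expresses $E_{i_k}.u_l$ for the word $(i_{k+1},\dots,i_m)$, numbered from $k+1$.

The algebra $\cU_R$ is the set of all integrable elements of $A_R$, and also the set of all $U^+$-nilpotent ones. Every element of $A_R$ is $D^{-1}P$, where $D,P\in\cU_R$ and $D$ is a monomial in the $t_k^{\pm1}$.

\item[\bf T3.] If $\bi$ is a reduced word of $w$, then $(x,P)\mapsto\varepsilon(x.P)$ is a perfect graded pairing $H_R/J_w\times\cU_R\to R$. One has $\varepsilon(E^{(\ba)}.u^\bb)=v^*\delta_{\ba\bb}$, and
\[
\cU_R\simeq(H_R/J_w)^\circ
\]
as module algebras. If $\bi$ is not reduced, one of the $u_k$ is invariant, and $\cU_R$ is not a quantum homogeneous space.

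\item[\bf T4.] Let $R$ be a field. There is an isomorphism of $H_R$-module algebras
\[
F_\bi\simeq\Frac(Z\ot A_\bj)=\Frac(Z\ot\cU_\bj)
\]
that preserves the charges. Under it, the invariants form $\Frac Z$ and the $U^+$-nilpotent elements form $\cU_\bj\otimes_R\Frac Z$.

Consequently $F_\bi$ is the fraction field of a quantum homogeneous space if and only if $\bi$ is reduced. In that case $\cU_R$ is the only sub-module-algebra of $F_\bi$ that consists of $U^+$-nilpotent elements and has fraction field $F_\bi$.

\item[\bf T5.] Drop the assumption $a_{ij}\in-\NN$ and work over $\KK$. Suppose that every element of $F_\bi$ is $b^{-1}c$, with $b$ and $c$ killed by all sufficiently long products of the operators $E_i$. Then $a_{ij}\in-\NN$ whenever $i\ne j$ and a site of colour $i$ precedes a site of colour $j$.
\end{itemize}
\end{thm}

By T5, a lattice that runs twice through all the colours can satisfy T2 only in the Kac--Moody case.

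The simplest non-reduced word is $\bi=(i,i)$. There $u_2=(t_1+t_2)t_2^{-1}t_1$ is the invariant $z_2$, and $t_1+t_2$ is the generator of $A_\bj$.

\section{Plan of the proof}

There are seven steps.
\begin{itemize}
\item[\bf S1.] Study of $\rho$. We expand it in powers of $t_1^{-1}$ and compare it with $T_i$.
\item[\bf S2.] Action on the $u_k$ and relations between them. This gives T1 and the first half of T2.
\item[\bf S3.] Determination of the integrable elements, which completes T2.
\item[\bf S4.] Computation of the pairing and proof of T3.
\item[\bf S5.] Removal of one redundant site. The pairing shows that this can be done over $\bA$.
\item[\bf S6.] Proof of T4.
\item[\bf S7.] Proof of T5.
\end{itemize}
We then return to $\slh$. The extension of the action to skew fields is recalled in the appendix.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{The map $\rho$}

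We work over $\KK$, with the notation of \ref{defu}. Let $\tilde A=A'\ot\KK[t_{m+1}^{\pm1}]$ be the lattice of the rotated word $(i_2,\dots,i_m,i)$, with charges $\tilde\Sigma_j$ and Feigin homomorphism $\tilde\varphi$. Its action restricts to $*$ on $A'$. We complete \eqref{rho} by $\rho(t_{m+1})=v_iS_m^{-1}$.

\begin{lem}\label{hom}
These formulas define an algebra homomorphism $\rho:\tilde A\to F$. It acts on degrees by $s_i$, and hence preserves $v$-brackets. Moreover $E_i.\rho(P)=0$ for $P\in A'$.
\end{lem}

\begin{proof}
The element $y_k=\rho(t_k)$ is nonzero, of degree $s_i|t_k|$. We claim that $[S_k,y_k]_v=0$ for $2\le k\le m$. If $i_k=j\neq i$, this follows from $S_kt_k=v_i^nt_kS_k$ and $(\alpha_i,s_i\alpha_j)=d_in$. If $i_k=i$, it follows from
\[
[S_k,S_{k-1}^{-1}]_v=[S_{k-1},S_{k-1}^{-1}]_v=1-v_i^{-2}=[S_k,S_k^{-1}]_v .
\]
Also $[t_l,y_k]_v=0$ for $k<l\le m$. For $l>k$, the element $y_l$ is a homogeneous rational expression in $S_k,t_{k+1},\dots,t_m$. So $[y_l,y_k]_v=0$ by \eqref{leib}. Since $s_i$ is an isometry, these are the relations of $\tilde A$. In the same way $[\Sigma_i,y_k]_v=0$ for $k\le m$, which gives the last assertion.
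\end{proof}

\begin{lem}\label{exp}
Let $P\in A'$ be homogeneous and put $N=N(P)=-(\alpha_i,|P|)/d_i$. In the skew Laurent series field $F'((t_1^{-1}))\supset F$,
\begin{equation}\label{series}
\rho(P)=\sum_{r\ge0}v_i^{\binom{N-r}2}(E_i^{(r)}*P)\,t_1^{N-r}.
\end{equation}
If $P\in A'_\bA$, all the coefficients lie in $A'_\bA$.
\end{lem}

\begin{proof}
Each $S_k$ is invertible in $A'_\bA((t_1^{-1}))$, and $S_{k-1}^{-1}-S_k^{-1}=S_{k-1}^{-1}t_kS_k^{-1}$ when $i_k=i$. So $\rho(A'_\bA)\subset A'_\bA((t_1^{-1}))$.

Since $t_1P=v_i^NPt_1$, the map $P\mapsto v_i^{\binom N2}Pt_1^N$ is multiplicative. It sends $t_k$ to the leading term of $\rho(t_k)$; for $i_k=i$ this term is $v_it_1^{-1}t_kt_1^{-1}=v_i^3t_kt_1^{-2}$. Hence $\rho(P)=\sum_{r\ge0}P_rt_1^{N-r}$, with $P_r\in A'$ of degree $|P|+r\alpha_i$ and $P_0=v_i^{\binom N2}P$.

Write $\Sigma_i=t_1+\Sigma_i'$ and use $N(P_r)=N-2r$. This gives
\[
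E_i.(P_rt_1^{N-r})=(E_i*P_r)\,t_1^{N-r}-v_i^{N-r}[r]_i\,P_r\,t_1^{N-r+1}.
\]
So $E_i.\rho(P)=0$ means that $[r]_iP_r=v_i^{r-N}E_i*P_{r-1}$ for $r\ge1$. Solving this recursion gives \eqref{series}.
\end{proof}

In particular $\rho$ is injective on $A'$ and extends to $F'$. Applying the lemma to the words $(j,i_1,\dots,i_m)$, $j\in I$, shows that every $E_j^{(r)}$ preserves $A_\bA$. This is the first assertion of T1.

\begin{lem}\label{braid}
One has $\rho(\tilde\Sigma_i)=u_1$, and $\rho\tilde\varphi(Y_{j,r})=\varphi(X_{j,n-r})$ for $j\ne i$ and $0\le r\le n=-a_{ij}$.
\end{lem}

\begin{proof}
Let $\tilde S_k\in\tilde A$ be the sum of the $t_l$ of colour $i$ with $k<l\le m+1$. By telescoping, $\rho(\tilde S_k)=v_iS_k^{-1}$. The case $k=1$ is the first assertion.

For a site $k$ of colour $j$,
\begin{align*}
[\Sigma_i,S_k^rt_k]_v&=[S_k,S_k^rt_k]_v=(1-v_i^{2r-2n})S_k^{r+1}t_k,\\
[t_k\tilde S_k^r,\tilde\Sigma_i]_v&=[t_k\tilde S_k^r,\tilde S_k]_v=(1-v_i^{2r-2n})t_k\tilde S_k^{r+1}.
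\end{align*}
By induction on $r$,
\[
\varphi(X_{j,r})=\kappa_r\sum_{i_k=j}S_k^rt_k,\qquad
\tilde\varphi(Y_{j,r})=\kappa_r\sum_{i_k=j}t_k\tilde S_k^r,\qquad
\kappa_r=\frac{v_i^{\binom r2-rn}}{v_j-v_j^{-1}}\qb nr_i .
\]
Now $\rho(t_k\tilde S_k^r)=v_i^{\binom n2+r-n(n-r)}S_k^{n-r}t_k$. We conclude with the identity $\binom r2-rn+\binom n2+r=\binom{n-r}2$.
\end{proof}

\begin{prop}\label{refl}
For homogeneous $P\in A'$, $j\neq i$ and $0\le r\le n$,
\begin{align}
[u_1,\rho(P)]_v&=(v_i-v_i^{-1})\,\rho(E_i*P),\label{ra}\\
X_{j,n-r}.\rho(P)&\in\rho(Y_{j,r}*P)+\sum_{s<r}\KK\,\rho(Y_{j,s}*P)\,u_1^{r-s}.\label{rb}
\end{align}
\end{prop}

\begin{proof}
For \eqref{ra}, apply $\rho$ to $[\tilde\Sigma_i,P]_v$. Next, $E_i$ kills $\rho(P)$. So \eqref{adj}, (L2) and Lemma \ref{braid} give
\[
X_{j,n-r}.\rho(P)=[\varphi(X_{j,n-r}),\rho(P)]_v=\rho\bigl([\tilde\varphi(Y_{j,r}),P]_v\bigr).
\]
By \eqref{adj} and (L2) in $\tilde A$, the last bracket lies in $Y_{j,r}*P+\sum_{s<r}\KK\,(Y_{j,s}*P)\tilde\Sigma_i^{r-s}$.
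\end{proof}

\section{Action on the $u_k$ and commutation relations}

\begin{prop}\label{tri}
For every word and every $k$:
\begin{itemize}
\item[\rm(a)] $\cU_{k,\KK}$ is a subalgebra of $F$, and $E_j.u_k\in\cU_{k-1,\KK}$ for all $j$;
\item[\rm(b)] $\cU_{k,\KK}$ is stable under $H$ and consists of $U^+$-nilpotent elements;
\item[\rm(c)] $u_k$ has degree $-\beta_k$ and depends only on $i_1,\dots,i_k$. It lies in $M_kt_k^{-1}+A_{k-1,\bA}$, where $M_k$ is $v^*$ times a monomial of $A_{k-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Products of $U^+$-nilpotent elements are $U^+$-nilpotent. So (b) follows from (a) by induction on $k$.

For (a) and (c) we use induction on $m$. The case $k=1$ is clear, since $E_j.u_1=\delta_{ij}$. Let $k\ge2$. The space $\cU_k=\sum_s\rho(\cU'_k)u_1^s$ is an algebra by \eqref{ra}. We have $E_i.u_k=0$. For $j\ne i$, formula \eqref{rb} with $r=n$ gives $E_j.u_k\in\cU_{k-1}$, because $Y_{j,s}*u'_k\in\cU'_{k-1}$.

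Finally take $P=u_k'$ in \eqref{series}. The sum is finite by (b) for $\bi'$, and its terms with $r\geq1$ lie in $A_{k-1,\bA}$ by (a) for $\bi'$. This gives (c).
\end{proof}

This completes the proof of T1. By (c), over every $R$,
\begin{equation}\label{filt}
\bigoplus_{s=0}^d t_k^{-s}A_{k-1}=\bigoplus_{s=0}^d u_k^sA_{k-1}\qquad(d\ge0).
\end{equation}
Hence the $u^\ba$ are linearly independent over every $R$.

Suppose that $\sum c_\ba u^\ba\in A_\bA$ with $c_\ba\in\KK$, and let $f\in\bA$ be a common denominator. Independence over $\bA/(f)$ shows that $fc_\ba\in(f)$. Therefore $\cU_\bA=\cU_\KK\cap A_\bA$. So $\cU_\bA$ is a sub-module-algebra consisting of $U^+$-nilpotent elements. By base change, the same is true of $\cU_R$.

Relation \eqref{rel} for $k=1$ is \eqref{ra} with $P=u'_l$. For $k>1$ it is the image under $\rho$ of the same relation for $\bi'$.

Let $B$ be the algebra presented by \eqref{rel}, and $B_k$ its subalgebra generated by $u_k,\dots,u_m$. The relations give $u_kB_{k+1}\subset B_{k+1}u_k+B_{k+1}$. So the ordered monomials span $B$, and $B\to\cU_R$ is an isomorphism.

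\section{Integrable elements and end of the proof of T2}

\begin{prop}\label{int}
Every integrable element $P$ of $A_{k,R}$ lies in $\cU_{k,R}$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. In this proof $i=i_k$. For $P'\in A_{k-1}$ we have $E_i.(t_k^sP')\in-v_i^s[s]_i\,t_k^{s+1}P'+t_k^sA_{k-1}$. Hence, over $\KK$ and therefore over $R$,
\[
E_i^{(r)}.(t_k^sP')=\pm v^*\qb{s+r-1}{r}_i\,t_k^{s+r}P'+\text{terms of lower degree in }t_k .
\]
Write $P=\sum_{s\le d}t_k^sP_s$ with $P_s\in A_{k-1}$ and $P_d\ne0$, and suppose that $d>0$. Integrability gives $\qb{d+r-1}r_iP_d=0$ for large $r$. So, for a central indeterminate $\xi$, the series
\[
\sum_{r\ge0}\qb{d+r-1}r_iP_d\,\xi^r=P_d\prod_{s=0}^{d-1}(1-v_i^{d-1-2s}\xi)^{-1}
\]
is a nonzero polynomial. Multiply it by $\prod_s(1-v_i^{d-1-2s}\xi)$, which has positive degree and invertible leading coefficient. The result has positive degree and equals $P_d$, which is absurd.

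So $P$ has no positive power of $t_k$. By \eqref{filt}, $P=\sum_{s=0}^eu_k^sP'_s$ with $P'_s\in A_{k-1}$. For every $j$ and $r\geq1$ we have $E_j^{(r)}.u_k\in A_{k-1}$. Thus the coefficient of $u_k^e$ in $E_j^{(r)}.P$ is $v^*E_j^{(r)}.P'_e$. It follows that $P'_e$ is integrable, so $P'_e\in\cU_{k-1}$. Subtract the integrable element $u_k^eP'_e\in\cU_k$ and use induction on $e$.
\end{proof}

For a site $l$, let $l^+$ be the next site of the same colour, or $m+1$ if there is none. For $\bc\in\ZZ^m$ put $t^\bc=t_1^{c_1}\cdots t_m^{c_m}$, $c_{m+1}=0$ and
\[
h_l(\bc)=-c_l-c_{l^+}-\sum_{l<p<l^+}a_{i_li_p}c_p\qquad(1\le l\le m).
\]

\begin{lem}
If $h_l(\bc)\ge0$ for all $l$, then $t^\bc\in\cU_\bA$.
\end{lem}

\begin{proof}
Fix a colour $i$ and use the map $\rho$ of the word $(i,i_1,\dots,i_m)$, numbering the new site $0$. Since $\rho(t_p)$ and $S_p$ commute up to $v^*$, we have, for $c\in\ZZ$,
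\[
\rho(t_p^c)=v^*S_{p-1}^{-c}\,t_p^c\,S_p^{-c}\quad(i_p=i),\qquad
\rho(t_p^c)=v^*\,t_p^c\,S_p^{-a_{ii_p}c}\quad(i_p\ne i).
\]
Let $l\geq1$ be a site of colour $i$. Then $S_p=S_l$ for $l\le p<l^+$, and $S_l$ commutes up to $v^*$ with $t_p$ for $p>l$. So the powers of $S_l$ in $\rho(t^\bc)$ can be collected, and their total exponent is $h_l(\bc)$. The remaining sum $S_0=t_0$ is a monomial.

Hence $\rho(t^\bc)$ is a Laurent polynomial. By \eqref{series}, $E_i^{(r)}.t^\bc=0$ for large $r$. Now apply Proposition \ref{int}.
\end{proof}

The map $\bc\mapsto(h_l(\bc))_l$ is triangular with diagonal $-1$, so it is an automorphism of $\ZZ^m$. Given $P\in A_R$, choose $D=t^\bc$ with all $h_l(\bc)$ large. Then $D$ and $DP$ lie in $\cU_R$. This completes the proof of T2.

\section{The pairing and proof of T3}\label{pair}

Let $\bi$ be a reduced word of $w$, and put $i=i_1$, $w'=s_iw$. All the $\beta_k$ are positive, so the part of degree zero of $\cU$ consists of the constants. On $\cU$, the map $\varepsilon$ is therefore the algebra homomorphism that kills the $u_k$. In particular $\varepsilon\rho=\varepsilon$ on $\cU'$.

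\begin{lem}\label{cong}
Over $\KK$, let $x\in U^+\cap T_i^{-1}U^+$. Then $T_i(x)$ preserves $\cU u_1$, and
\[
T_i(x).\rho(P)\equiv\rho(x*P)\pmod{\cU u_1}\qquad(P\in\cU').
\]
\end{lem}

\begin{proof}
The elements $x$ with these two properties form a subalgebra. By (L1) we may take $x=Y_{j,r}$, and then the congruence is \eqref{rb}. The space $\KK[u_1]$ is stable under $E_i$ and killed by $E_j$, so every $X_{j,s}$ kills $u_1$. By (L2), $X_{j,s}.(Pu_1)=(X_{j,s}.P)u_1$ for all $P\in\cU$.
\end{proof}

\begin{prop}\label{dual}
Let $y\in C_w$ have component $y_0\in\KK$ in degree zero. Then
\[
\varepsilon(yE^{(\ba)}.u^\bb)=v^*\,y_0\,\delta_{\ba\bb}.
\]
\end{prop}

\begin{proof}
We use induction on $m$; the case $m=0$ is clear. Write $\ba=(a_1,\ba')$ and $\bb=(b_1,\bb')$. By (L3), $y'=T_i^{-1}y$ lies in $C_{w'}$. Moreover $yE^{(\ba)}=T_i(x)E_i^{(a_1)}$, where $x=y'E'^{(\ba')}\in U^+\cap T_i^{-1}U^+$.

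Since $E_i$ kills $\rho(\cU')$ and $E_i.u_1=1$,
\[
E_i^{(a_1)}.u^\bb=v^*\qb{b_1}{a_1}_i\,\rho(u'^{\bb'})\,u_1^{b_1-a_1}.
\]
This is zero if $a_1>b_1$. Otherwise apply $T_i(x)$ and then $\varepsilon$. By Lemma \ref{cong}, the result is $0$ if $a_1<b_1$ and $v^*\varepsilon(x*u'^{\bb'})$ if $a_1=b_1$. The induction hypothesis finishes the proof.
\end{proof}

Over $R$, let $J=\{x\in H_R:\varepsilon(x.\cU_R)=0\}$. This is a right ideal. It contains the $K_\mu-1$, and it contains the other generators of $J_w$ by the case $\ba=0$ of the proposition. By (L3), the $E^{(\ba)}$ span $H_R/J_w$. By the proposition, they are independent modulo $J$. Hence $J=J_w$, and up to units $(E^{(\ba)})$ and $(u^\ba)$ are dual bases of $H_R/J_w$ and $\cU_R$.

The identity $\varepsilon(x.PP')=\sum\varepsilon(x_{(1)}.P)\,\varepsilon(x_{(2)}.P')$ now shows that $J_w$ is a coideal. It also shows that the equivariant bijection $\cU_R\to(H_R/J_w)^\circ$ is multiplicative.

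Suppose instead that $\bi$ is not reduced, and let $k$ be the first index with $\beta_k<0$. The degree of $E_j.u_k$ is $\alpha_j-\beta_k>0$. But $E_j.u_k$ lies in $\cU_{k-1}$, whose degrees are $\le0$. So $u_k$ is invariant over $\KK$, and hence over $R$. This proves T3.

\section{Removal of a redundant site}

In this step and the next, $R$ is a field. A \emph{lattice} means an algebra $Z\ot A_\bi$, where $\bi$ is any word and $Z$ is a twisted tensor product of graded algebras $R[z^{\pm1}]$, with the action described in \ref{defz}. Two lattices are \emph{equivalent} if there is an $H_R$-equivariant isomorphism of their fraction fields that preserves every charge.

\begin{prop}\label{remove}
Let $\bj=(j_1,\dots,j_r)$ be a reduced word of $w$. Suppose that $ws_i$ is shorter than $w$, and put $\gamma=-w\alpha_i$. Then $A_{(\bj,i)}$ is equivalent to $R[z^{\pm1}]\ot A_\bj$, where $|z|=\gamma$.
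\end{prop}

\begin{proof}
Write $A=A_\bj$, $\cU=\cU_\bj$, $t=t_{r+1}$ and $z=u_{r+1}$. By the end of \ref{pair}, $z$ is invariant, of degree $\gamma$. By Proposition \ref{tri}(c), over any ring of scalars, $z$ is invertible in the skew Laurent series ring $A((t))$, and $A[[t]]=\prod_{s\ge0}Az^{-s}$.

\smallskip
\emph{Construction over $\KK$.} Put $\delta=[\,\cdot\,,z]_v$. By \eqref{rel} and \eqref{leib}, $\delta$ preserves $\cU$. So it preserves $A$, which is a localization of $\cU$ by T2. For a homogeneous series with coefficients $P_s\in A$,
\[
\delta\Bigl(\sum_{s\ge0}P_sz^{-s}\Bigr)=\sum_{s\ge1}\bigl((1-v_i^{-2s})P_s+v_i^{2-2s}\delta P_{s-1}\bigr)z^{1-s}.
\]
So each homogeneous $P\in A$ is the value at $t=0$ of a unique homogeneous series $\theta(P)\in A[[t]]$ killed by $\delta$. It is Cauchon's series
\begin{equation}\label{theta}
\theta(P)=P+\sum_{s\ge1}\frac{\pm v^*\,\delta^s(P)}{(v_i-v_i^{-1})^s[s]_i!}\,z^{-s}.
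\end{equation}
By uniqueness and \eqref{leib}, $\theta$ is an algebra homomorphism. The charges of $A_{(\bj,i)}$ are killed by $\delta$, because $z$ is invariant. At $t=0$ they become the charges of $A$. So $\theta$ sends charges to charges, and by \eqref{act} it commutes with $H$.

\smallskip
\emph{Integrality.} The root $\gamma$ is positive and $w^{-1}\gamma<0$. So $\gamma=\beta_p$ for a unique $p\le r$, and $v_{j_p}=v_i$. The element $c=\delta(u_p)$ of $\cU$ has degree zero, and $c\in(v_i-v_i^{-1})\bA$ by \eqref{rel}.

By \eqref{leib}, $\varepsilon\delta$ kills every product of two or more generators $u_k$. For degree reasons it kills $1$ and the $u_k$ with $k\ne p$. So Proposition \ref{dual} gives $\varepsilon\delta(P)=c\,\varepsilon(E_{\beta_p}.P)$ for $P\in\cU$.

Next, $E_j.(Pz)=(E_j.P)z$ and $E_j.(zP)=v^{(\alpha_j,\gamma)}z(E_j.P)$. Thus $\delta$ commutes with $U^+$. By induction on $s$,
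\[
\varepsilon(x.\delta^sP)=c^s[s]_i!\;\varepsilon(E_{\beta_p}^{(s)}x.P)\qquad(x\in U^+,\ P\in\cU).
\]
For $x=E^{(\ba)}$, the left side is $v^*$ times the coefficient of $u^\ba$ in $\delta^sP$. Therefore, for $P\in\cU_\bA$, all the coefficients in \eqref{theta} lie in $\cU_\bA$. Only finitely many are nonzero, since $\delta$ raises the degree by $\gamma$.

If $D\in\cU_\bA$ is a monomial in the $t_k^{\pm1}$, then $\theta(D)$ is invertible in $A_\bA[[t]]$. By T2 it follows that $\theta(A_\bA)\subset A_\bA[[t]]$.

\smallskip
\emph{Passage to $R$.} We obtain an algebra homomorphism
\[
\Theta:R[z^{\pm1}]\ot A_R\to A_R((t)),\qquad Pz^s\mapsto\theta(P)z^s,
\]
which sends charges to charges. Considering the lowest power of $t$ shows that it is injective. So it extends to the fraction field, with values in $F_\bj((t))\supset F_{(\bj,i)}$.

The image is the skew field generated by $z$ and $\theta(\cU_R)$. On $\cU_R$, formula \eqref{theta} is finite and triangular with respect to the degree. So the image is also generated by $z$ and $\cU_R$, and it equals $F_{(\bj,i)}$ by T2.

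Let $P\in\cU_\bA$ and let $s$ be large. For $x\in U_\bA^+$, the identity $x.(\theta(P)z^s)=\theta(x.P)z^s$ is an identity in $A_{(\bj,i),\bA}$, so it holds over $R$. The same is true for the action of the $K_\mu$. These elements $Pz^s$, together with $z$, generate the fraction field. By Lemma \ref{ext}, $\Theta$ is equivariant.
\end{proof}

\section{Proof of T4}

\begin{lem}\label{glue}
Equivalent lattices $L$, $L'$ remain equivalent when a site $t$ of colour $j$ is appended to both. They also remain equivalent when they are replaced by $Z\ot L$ and $Z\ot L'$.
\end{lem}

\begin{proof}
Each new generator acts on $\Frac L$, by conjugation, as some $K_\mu$. So the equivalence extends to an isomorphism that fixes the new generators, and this isomorphism preserves the charges. By Lemma \ref{ext}, it is enough to check that it commutes with each $E_i^{(r)}$ on the new generators. For the invariant generators of $Z$ this is clear.

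For $t$, consider first the word $(i,j)$. By T1, $E_i^{(r)}.t_2$ is a polynomial in $t_1,t_2$ with coefficients in $\bA$. Substitute the charge $\Sigma_i$ of $L$ for $t_1$, and $t$ for $t_2$. This substitution is a graded homomorphism that respects the $i$-th charges, so it commutes with $E_i^{(r)}$. Thus $E_i^{(r)}.t$ is a polynomial in $\Sigma_i$ and $t$ that does not depend on $L$.
\end{proof}

We now construct the isomorphism of T4 by adding sites one at a time. Suppose that $A_{k-1}$ is equivalent to $Z\ot A_\bj$, where $\bj$ is a reduced word of $w_{k-1}$. By Lemma \ref{glue}, $A_k$ is equivalent to $Z\ot A_{(\bj,i_k)}$. If $k$ is not redundant, the word $(\bj,i_k)$ is reduced. If $k$ is redundant, Proposition \ref{remove} and Lemma \ref{glue} show that $A_k$ is equivalent to $Z\ot R[z_k^{\pm1}]\ot A_\bj$.

\begin{lem}\label{absorb}
Let $F$ be a skew field that is an $H_R$-module algebra, and $B$ a sub-module-algebra with fraction field $F$. Suppose that all elements of $B$ are $U^+$-nilpotent, and that the nonzero invariants of $B$ are invertible in $B$. Then $B$ contains every $U^+$-nilpotent element $f$ of $F$.
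\end{lem}

\begin{proof}
We use induction on the largest height of a degree $\nu$ with $U^+_\nu.f\ne0$. So we may assume that $x.f\in B$ for all $x\in U^+$ of nonzero degree. Choose $b\in B\setminus\{0\}$ with $bf\in B$. Choose a homogeneous $x\in U^+$ of maximal height with $x.b\ne0$. Then $x.b$ is invariant, so it is invertible in $B$.

The difference $x.(bf)-(x.b)f$ is a sum of terms $(x_{(1)}.b)(x_{(2)}.f)$ with $x_{(2)}$ of nonzero degree. These lie in $B$. Hence $(x.b)f\in B$, and $f\in B$.
\end{proof}

Put $G=\Frac Z$. If $g$ is invariant, then $x.(Pg)=(x.P)g$ for all $P$ and all $x\in U^+$. So the invariants form a skew field, which contains $G$.

The space $B=\cU_\bj\,G\simeq\cU_\bj\otimes_RG$ is a sub-module-algebra, since $Pg=(K_{|P|}.g)P$ for homogeneous $P\in\cU_\bj$ and $g\in G$. Its elements are $U^+$-nilpotent, and by T3 its invariants are exactly $G$. By T2 its fraction field is $\Frac(Z\ot A_\bj)$. Lemma \ref{absorb} shows that $B$ is the set of all $U^+$-nilpotent elements. Therefore $G$ is the set of all invariants.

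If $F_\bi$ is the fraction field of a quantum homogeneous space, Lemma \ref{absorb} shows that its invariants are constant. Then $Z=R$, so $\bi$ is reduced. Conversely, let $\bi$ be reduced. By T2 and T3, $F_\bi$ is the fraction field of the homogeneous space $\cU_R$, and its invariants are constant. So Lemma \ref{absorb} applies to any sub-module-algebra of $U^+$-nilpotent elements with fraction field $F_\bi$, and shows that it equals $\cU_R$. This proves T4.

\section{End of the proof}

Without the Cartan condition, the operators $E_i$ are still defined on $F$, by $(v_i-v_i^{-1})E_i.P=\Sigma_iP-(K_{\alpha_i}.P)\Sigma_i$. Let $k<l$ be sites of distinct colours $i$ and $j$. Order $\ZZ^m$ lexicographically, reading the coordinates $k$ and $l$ first. The leading terms of $\Sigma_i$ and $\Sigma_j$ are then $t_k$ and $t_l$. Leading terms extend multiplicatively to $F\setminus\{0\}$. Put
\[
f(\bc)=c_k+\sum_{p>k}a_{ii_p}c_p,\qquad g(\bc)=c_l+\sum_{p>l}a_{ji_p}c_p .
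\]
The defining relations give
\[
[t_k,t^\bc]_v=(1-v_i^{2f(\bc)})\,t_kt^\bc,\qquad [t_l,t^\bc]_v=(1-v_j^{2g(\bc)})\,t_lt^\bc .
\]
Let $(e_p)$ be the standard basis of $\ZZ^m$, and let $P$ have leading exponent $\bc$. If $f(\bc)\ne0$, then $E_i.P$ is nonzero, with leading exponent $\bc+e_k$. If $g(\bc)\neq0$, then $E_j.P$ is nonzero, with leading exponent $\bc+e_l$.

Let $\Lambda$ be the set of leading exponents of the nonzero elements that are killed by all long products. Since $f(\bc+e_k)=f(\bc)+1$, we must have $f(\Lambda)\subset-\NN$.

By hypothesis, $t_l$ is a quotient of two such elements. Since $g(e_l)=1$, some $\bc\in\Lambda$ has $g(\bc)\ne0$. Since $g(e_k)=0$, after applying a power of $E_i$ we may also assume that $f(\bc)=0$. Then $\bc+e_l\in\Lambda$, so
\[
a_{ij}=f(\bc+e_l)\in-\NN .
\]
This proves T5 and completes the proof of Theorem \ref{main}.\qed

\section*{Return to $\slh$}

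Take $I=\{+,-\}$, $(\alpha_\pm,\alpha_\pm)=2=-(\alpha_+,\alpha_-)$, $q=v^2$, and the alternating word $(-,+,\dots,-,+)$ of length $2n$. With $(t_1,\dots,t_{2n})=(y_n,x_n,\dots,y_1,x_1)$ and $e_\pm=v^{-1}E_\pm$, we obtain the lattice of \cite{G}. When $q$ is not a root of unity, the uniqueness in T4 identifies the algebra $U_q^{(n)}$ of that paper with $\cU$. By T3, its ideal $I_q^{(n)}$ is the image of $J_w$.

At a root of unity, \cite{G} does not use divided powers. It uses the RTT generators of the Borel algebra, which are the coefficients of a matrix $\bigl(\begin{smallmatrix}a(\lambda)&b(\lambda)\\c(\lambda)&d(\lambda)\end{smallmatrix}\bigr)$. Write $b(\lambda)=\sum b_k\lambda^k$; the $b_k$ commute. Let $\bar u_1,\dots,\bar u_{2n}$ be the generators of $U_q^{(n)}$ used there. Their increasing monomials form a basis. We recall the following from \cite[step \'E7]{G}.
\begin{itemize}
\item The pairing $\langle x,P\rangle=\varepsilon(x.P)$ vanishes on the right ideal $\mathcal I_0$ generated by the coefficients of $a(\lambda)-1$, $d(\lambda)-1$, $c(\lambda)$, and by the $b_k$ with $k\ge2n$.
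\item The quotient by $\mathcal I_0$ is $\mathcal B=\CC[b_0,\dots,b_{2n-1}]$.
\item $\langle b(\lambda),\bar u_k\rangle=C_k\lambda^{k-1}$, with $C_k=\pm v^*(q-1)^{2-2k}$.
\end{itemize}
Remark 4 of that step suggests that, when $q$ has order $l$, the kernel of the pairing in $\mathcal B$ is generated by the $b_k^l$.

\begin{propu}
The pairing between $\mathcal B$ and $U_q^{(n)}$ specializes to every complex $q\ne0,1$. If $q$ has order $l\ge2$, its kernel in $\mathcal B$ is the ideal generated by the coefficients of
\[
b(\lambda)\,b(q\lambda)\cdots b(q^{l-1}\lambda).
\]
For $n=1$ this ideal is $(b_0^l,b_1^l)$. For $n\ge2$ it does not contain $b_1^l$.
\end{propu}

\begin{proof}
Put $f(x,y)=\frac{vy-v^{-1}x}{y-x}$ and $g(x,y)=\frac{(v^{-1}-v)y}{y-x}$. The RTT relations give
\begin{align*}
b(x)a(y)&=f(x,y)a(y)b(x)+g(x,y)a(x)b(y),\\
b(x)d(y)&=f(y,x)d(y)b(x)-g(x,y)d(x)b(y).
\end{align*}
(We take the $R$-matrix of \cite{G} at $q^{-1}$, as the identification $a(0)=k^{-1/2}$ made there requires. The statement is symmetric in $q$ and $q^{-1}$.)

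For finite sets of variables, let $b(X)$ and $f(X,X')$ denote the products over their elements. The usual Bethe ansatz formulas read, modulo $\mathcal I_0$,
\begin{align*}
b(X)a(y)&\equiv f(X,y)b(X)+\textstyle\sum_{x\in X}g(x,y)f(X\setminus x,x)\,b(X\setminus x)b(y),\\
b(X)d(y)&\equiv f(y,X)b(X)-\textstyle\sum_{x\in X}g(x,y)f(x,X\setminus x)\,b(X\setminus x)b(y).
\end{align*}
Use $\Delta b(y)=a(y)\otimes b(y)+b(y)\otimes d(y)$ and induction on the size of $X$. The terms containing $g$ cancel in pairs, and we obtain the formula of Izergin and Korepin \cite{IK}:
\[
\langle b(X),PP'\rangle=\sum_{X=X_1\sqcup X_2}f(X_1,X_2)\,\langle b(X_1),P\rangle\,\langle b(X_2),P'\rangle .
\]
For degree reasons, a product of $r$ generators $\bar u_k$ pairs only with products of $r$ elements $b_k$. Hence
\begin{equation}\tag{$*$}\label{HL}
\langle b(\lambda_1)\cdots b(\lambda_r),\bar u_{k_1}\cdots\bar u_{k_r}\rangle
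=\prod_sC_{k_s}\sum_{\sigma\in\mathfrak S_r}\ \prod_s\lambda_{\sigma(s)}^{k_s-1}\prod_{s<s'}f(\lambda_{\sigma(s)},\lambda_{\sigma(s')}).
\end{equation}
For the monomial $\bar u_1^{a_1}\cdots\bar u_{2n}^{a_{2n}}$, the sum over $\sigma$ equals $v^*\prod_k[a_k]!\;P_\mu(\lambda_1,\dots,\lambda_r;q^{-1})$. Here $\mu$ has $a_k$ parts equal to $k-1$, and $P_\mu$ is the Hall--Littlewood polynomial \cite[III.1--2]{M}. The $P_\mu$ have coefficients in $\ZZ[q^{-1}]$ and are linearly independent for every value of $q$. So the pairing specializes. When $q$ has order $l$, we have $[a]!\neq0$ exactly for $a<l$, so the pairing has rank $l^{2n}$.

Now set $l$ of the variables in \eqref{HL} equal to $\lambda,q\lambda,\dots,q^{l-1}\lambda$. In a given term, let $x$ be the first of these points to occur. Then $q^{-1}x$ occurs later, and $f(x,q^{-1}x)=0$. So the stated ideal lies in the kernel.

The product $\prod_sb(q^s\lambda)$ is a polynomial in $\lambda^l$. Its $2n$ coefficients are forms of degree $l$ in the $2n$ variables $b_k$, and they vanish simultaneously only at $b=0$. So they form a regular sequence, and the ideal has codimension $l^{2n}$. It therefore equals the kernel.

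For $n=1$ the product is $b_0^l-(-\lambda b_1)^l$. Let $n\ge2$. If $b_1^l$ were in the ideal, then by the bigrading $\deg b_k=(1,k)$ it would be a multiple of the coefficient of $\lambda^l$. At $b(\lambda)=(1-x\lambda)(1-y\lambda)$, this would make $(x+y)^l$ a multiple of $x^l+y^l$, which is false.
\end{proof}

The link between this vanishing condition and Hall--Littlewood polynomials is due to Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJ}.

\appendix
\section{Appendix: action on a skew field}

The following is standard (compare \cite{SV}). Let $R$ be a field.

\begin{lem}\label{ext}
The action of $H_R$ on a lattice $L$ extends uniquely to a module algebra structure on $F=\Frac L$. Let $\phi:F\to F_1$ be an algebra homomorphism between two such skew fields. If $\phi$ commutes with all $K_\mu$ and all $E_i^{(r)}$ on a set of homogeneous elements that generates $F$ as a skew field, then $\phi$ is equivariant.
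\end{lem}

\begin{proof}
The formula $\pi(P)(x)=x.P$ defines a ring homomorphism from $L$ to the convolution algebra $\Hom_R(H_R,F)$. For $P\ne0$ the values $\pi(P)(K_\mu)$ are invertible. So one can solve for a left and a right inverse of $\pi(P)$ by induction on the degree. Hence $\pi$ extends uniquely to $F$.

The expressions $x.(y.P)$ and $(xy).P$ define two ring homomorphisms $F\to\Hom_R(H_R\otimes H_R,F)$. They agree on $L$, and therefore on $F$.

Finally, $\phi$ commutes with each automorphism $K_\mu$, since it does so on generators. Let $H_i$ be the sub-bialgebra spanned by the $K_\mu E_i^{(r)}$. The expressions $\phi(x.P)$ and $x.\phi(P)$ define two ring homomorphisms $F\to\Hom_R(H_i,F_1)$. They agree on generators, and therefore everywhere. The $H_i$ generate $H_R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EF} B. Enriquez, B. Feigin, \emph{Integrals of motion of classical lattice sine-Gordon system}, Theor. Math. Phys. {\bf 103} (1995), 738--756.

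\bibitem{G} C. Grunspan, \emph{Th\'eorie de Toda sur r\'eseau et espaces homog\`enes quantiques}, arXiv:math/9906149.

\bibitem{B} A. Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{BR} A. Berenstein, D. Rupel, \emph{Quantum cluster characters of Hall algebras}, Selecta Math. {\bf 21} (2015), 1121--1176.

\bibitem{KO} Y. Kimura, H. Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, arXiv:1701.02268.

\bibitem{O} H. Oya, \emph{The Chamber Ansatz for quantum unipotent cells}, arXiv:1702.00383.

\bibitem{FL} J. Fei, T. Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.

\bibitem{Bi} Y. Bi, \emph{Quantum cluster structures on bosonic extensions}, arXiv:2610.40058.

\bibitem{P} Ya. P. Pugay, \emph{Lattice $W$ algebras and quantum groups}, arXiv:hep-th/9307127.

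\bibitem{BBO} P. Biane, P. Bougerol, N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. {\bf 130} (2005), 127--167.

\bibitem{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{C} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra {\bf 260} (2003), 476--518.

\bibitem{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{K} Y. Kimura, \emph{Remarks on quantum unipotent subgroups and the dual canonical basis}, Pacific J. Math. {\bf 286} (2017); arXiv:1506.07912.

\bibitem{T} T. Tanisaki, \emph{Modules over quantized coordinate algebras and PBW-bases}, J. Math. Soc. Japan {\bf 69} (2017); arXiv:1409.7973.

\bibitem{IK} A. G. Izergin, V. E. Korepin, \emph{The quantum inverse scattering method approach to correlation functions}, Comm. Math. Phys. {\bf 94} (1984), 67--92.

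\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{FJ} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, \emph{Symmetric polynomials vanishing on the diagonals shifted by roots of unity}, arXiv:math/0209126.

\bibitem{SV} S. Skryabin, F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra {\bf 305} (2006), 292--320.

\end{thebibliography}
\end{document}
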